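\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{Matrix Completion with Hierarchical Similarity Graphs: An Exact Recovery Criterion and an Efficient Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exact recovery of a rating matrix from a random sample of noisy entries and a social graph. For a hierarchical model with equal groups, Ahn, Elmahdy, Mohajer and Suh found the threshold to leading order, using maximum likelihood estimation. We give a condition that is necessary and sufficient, with no $\epsilon$-gap. It holds for every relation between the numbers of users and items, for arbitrarily close rating vectors, for unequal groups, for general block models of logarithmic degree, and for any code that couples the ratings of the groups. A polynomial-time estimator succeeds under the same condition, except possibly when the ratings are noisy and two groups have identical connection probabilities and disagree on a polynomially small fraction of the items. In this exceptional range we exhibit a problem for which recovery is possible, although tests of nearly linear degree cannot even detect the signal.
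\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} recommender system has to predict many ratings from few. A social graph helps, because connected users tend to have similar tastes. Ahn, Elmahdy, Mohajer and Suh~\cite{AEMS} quantified this help in a hierarchical model. There, $n$ users form $c$ clusters of $g$ equal groups, each group has one vector of ratings for $m$ items, and the vectors of a cluster are tied together by a $(g,r)$ MDS code over an alphabet of size $q$. Each entry is observed, with noise, with probability $p$.

Theorem~1 of~\cite{AEMS} locates the threshold on $p$ up to an $\epsilon$-slack, assuming $m=\omega(\log n)$ and $\log m=o(n)$. Its proofs are written for $p=\Theta(\log n/n)$, and its estimator is an exhaustive likelihood search. The paper ends with two problems: to reach the threshold efficiently, and to treat clusters with different numbers of groups of different sizes. We address both, and we replace the threshold by a condition that decides recoverability for every sequence $(m,p)$.

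\subsection{Related Works}
\subsubsection{Matrix Completion with Graph Side Information}
Leading-order thresholds were found for two clusters in~\cite{ALCS}, for several clusters in~\cite{YLS}, and with hypergraphs in~\cite{MZW}. The hierarchical model was introduced in~\cite{EASM}. That paper gives an efficient, parameter-free algorithm for $(c,g,r,q)=(2,3,2,2)$. Its guarantee requires $m=O(n)$ and a graph that alone determines the clusters exactly and the groups almost exactly. The follow-up~\cite{AEMS22} supports the optimality of an algorithm by experiments. For the model without hierarchy, Suh, Jeon and Suh~\cite{SJS} reach the leading-order threshold for graphs of any quality, by starting from either the graph or the ratings; see also~\cite{SS}. Jo and Lee~\cite{JL} allow more general rating distributions and unequal clusters. They conjecture that the Chernoff--Hellinger divergence governs asymmetric block models. We confirm this for the noise model of~\cite{AEMS}.

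\subsubsection{Connection to Community Detection}
The Chernoff--Hellinger divergence is due to Abbe and Sandon~\cite{AS}. Leading-order thresholds with node attributes appear in~\cite{SN,DFF,ADJP}. These works recover the labels, whereas we must also recover all the parameters of the attribute distributions exactly. For two equal communities without ratings, Mossel, Neeman and Sly~\cite{MNS} proved a necessary and sufficient condition containing a term $\frac12\log\log n$. Our criterion is of their kind, and part of our converse follows their second moment argument. We also use spectral initialization as in~\cite{LR} and the leave-one-out refinement of~\cite{GMZZ}.

\subsubsection{Connection to High-Dimensional Clustering}
Screening features before a spectral step is a known approach to sparse clustering~\cite{JW}. Our way of making independent copies of the data adapts the cloning of~\cite{BBH}. Our hardness result uses the low-degree method~\cite{KWB}, which Even~\cite{Even} has applied to Gaussian mixtures with missing data and many clusters. Low-degree bounds are evidence of hardness and do not imply it~\cite{Mao}.

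\subsection{Main Contributions}
We define an explicit quantity $\Lambda$ and prove that exact recovery is possible if and only if $\Lambda\to0$ (Theorem~\ref{thm:main}). In the model of~\cite{AEMS}, this removes the $\epsilon$-slack and both growth conditions on $m$, and it determines the second-order terms (Corollary~\ref{cor:hier}). The theorem also covers unequal groups and vanishing distances between rating vectors.

We then attain the criterion in polynomial time (Theorem~\ref{thm:alg}). With fixed normalized distances this needs no further condition on the graph or on the shape of the matrix. For very small distances we give evidence that a condition is needed (Theorem~\ref{thm:hard}).

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean and operator norms. Constants in $O(\cdot)$, $\Omega(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the fixed parameters of Section~\ref{sec:model}. All estimates are for large $n$ and are uniform over the unknown matrix. ``With very high probability'' means with probability $1-O(n^{-3})$.

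\subsection{Paper Outline}
Section~\ref{sec:model} defines the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:interp} discusses them. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:concl} lists open questions. The appendices prove the lemmas and Theorem~\ref{thm:hard}.

\section{Problem Formulation}\label{sec:model}
The following parameters are fixed: the number of groups $K\ge2$, an alphabet $\F$ of size $q\ge2$, a noise level $\theta\in[0,(q-1)/q)$, a constant $\eta>0$, a symmetric $K\times K$ matrix $Q$ with positive entries, and a code $\cC\subseteq\F^K$ with at least two words. The following may depend on $n$ in any way: the number of items $m\ge1$, the probability $p\in(0,1]$, group sizes $n_k\ge\eta n$ with sum $n$, and distances $d_{ab}=d_{ba}\ge1$ for $a\ne b$. We leave aside the trivial case $(\theta,p)=(0,1)$.

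A rating matrix has the form $X(i,t)=U(z(i),t)$, where $z:[n]\to[K]$ puts $n_k$ users in group $k$, and $U\in\F^{K\times m}$. Let $u_a$ be row $a$ of $U$, let $U_t$ be column $t$, and put $\Delta_{ab}=\{t:u_a(t)\ne u_b(t)\}$. The class $\cM$ consists of the rating matrices with
\[
U_t\in\cC\ \text{ for all }t,\qquad |\Delta_{ab}|\ge d_{ab}\ \text{ for all }a\ne b.
\]
We assume that $\cM$ is nonempty. We also take each $d_{ab}$ to be attained by some member, since raising $d_{ab}$ to its minimum over $\cM$ does not change the class.

There are two independent observations.
\begin{enumerate}
\item The matrix $Y$ has independent entries. If $X(i,t)=x$, then $Y(i,t)$ has the law $P_x$ given by $P_x(*)=1-p$, $P_x(x)=p(1-\theta)$, and $P_x(y)=p\theta/(q-1)$ for $y\in\F\setminus\{x\}$.
\item The graph, with adjacency matrix $A$, joins each pair of users $i,j$ independently with probability $Q_{z(i)z(j)}\log n/n$.
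\end{enumerate}
Two distinct groups are \emph{twins} if their rows of $Q$ are equal. Estimators know the fixed parameters, $p$, and the group sizes. The minimax error is
\[
P_e^\star=\inf_\psi\max_{X\in\cM}\PP[\psi(Y,A)\ne X].
\]
The converse, and only the converse, uses a nondegeneracy condition:
\begin{quote}
(ND) Some member of $\cM$ stays in $\cM$ however its first $\lceil\eta m\rceil$ columns $U_t$ are replaced by words of $\cC$.
\end{quote}
It holds as soon as one member exceeds all the prescribed distances by $\eta m$.

The \emph{hierarchical model} of~\cite{AEMS} is the case $K=gc$ and $n_k=n/K$, with $\cC$ a product of $c$ MDS codes of length $g$ and dimension $r$. The entries of $Q$ are $\alpha$ within a group, $\beta$ between groups of one cluster, and $\gamma$ between clusters, where $\alpha\ge\beta\ge\gamma$. The smallest $d_{ab}$ within a cluster is $\delta_gm$, and the smallest between clusters is $\delta_cm$.

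\section{Main Results}\label{sec:results}
For $0<s<1$ and any $x\ne x'$, let
\begin{align}
\varphi(s)&=-\log\sum_yP_x(y)^{1-s}P_{x'}(y)^s,\\
f_{ab}(s)&=\sum_{k}\frac{n_k}{n}\left((1-s)Q_{ak}+sQ_{bk}-Q_{ak}^{1-s}Q_{bk}^s\right).
\end{align}
The function $\varphi$ is concave and symmetric about $1/2$, and it is constant if $\theta=0$. Its maximum is
\[
I_r=\varphi(1/2)=-\log(1-ph_\theta),\qquad h_\theta=\Big(\sqrt{1-\theta}-\sqrt{\theta/(q-1)}\Big)^2 .
\]
The difficulty of an item and of a user are measured by
\begin{equation}\label{eq:ND}
N=\min_{w\ne w'\in\cC}\ \sum_{k:w_k\ne w'_k}n_k,\qquad
D_{ab}=\max_{0<s<1}\big\{f_{ab}(s)\log n+d_{ab}\varphi(s)\big\}.
\end{equation}
Put $\sigma_0=\sqrt{1+np}$ if $\theta>0$, and $\sigma_0=1$ if $\theta=0$. Put $\sigma_{ab}=\sqrt{\log n}$, except that $\sigma_{ab}=1$ if $\theta=0$ and $a,b$ are twins. Finally, let
\begin{equation}
\Lambda_0=\frac{m\,e^{-NI_r}}{\sigma_0},\qquad
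\Lambda_{ab}=\frac{n\,e^{-D_{ab}}}{\sigma_{ab}},\qquad
\Lambda=\Lambda_0+\sum_{a<b}\Lambda_{ab}.
\end{equation}

\begin{theorem}[Exact Recovery Criterion]\label{thm:main}
If $\Lambda\to0$, then $P_e^\star\to0$. Conversely, under \textup{(ND)}, if $\Lambda\not\to0$ then $P_e^\star\not\to0$, and if $\Lambda\to\infty$ then $P_e^\star\to1$.
\end{theorem}

\begin{theorem}[Efficient Recovery]\label{thm:alg}
There are a constant $\kappa>0$ and a randomized estimator, running in time polynomial in $n$ and $m$, whose worst-case error tends to zero whenever $\Lambda\to0$ and
\begin{equation}\label{eq:easy}
\theta=0,\qquad\text{or}\qquad d_{ab}\ge m\,e^{-\kappa np}\ \text{ for all twins }a,b.
\end{equation}
For some constant $\kappa'>0$, each of the following implies \eqref{eq:easy} when $\Lambda\to0$: there are no twins; all twins have $d_{ab}\ge m^{1-\kappa'}$; all twins have $d_{ab}/m$ bounded away from zero; or $m\le n^{1+\kappa'}$.
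\end{theorem}

\begin{IEEEproof}[Outline of the proofs]
Up to constants, and in the range that matters, $\Lambda$ is the expected number of items and users that would be decoded wrongly if everything else were revealed. The converse shows that such errors cannot be avoided. For achievability, we leave out one user and group the others with $O(n/\log n)$ errors. We then decode the items, erasing every item whose observations are not typical. Very few items are erased, and only a bounded number are wrong. These imperfections multiply the error probability of the omitted user by only a constant, so no slack is needed. The full proofs are in Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{IEEEproof}

Write $I_{\mu,\nu}=(\sqrt\mu-\sqrt\nu)^2$.

\begin{corollary}[Hierarchical Model]\label{cor:hier}
Let $c,g\ge2$ and $\theta>0$, and assume \textup{(ND)}. Then $P_e^\star\to0$ if and only if
\begin{align}
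\frac{g-r+1}{gc}\,nI_r-\log m+\frac12\log(1+\log m)&\to+\infty,\label{eq:c1}\\
\delta_gmI_r+\Big(\frac{I_{\alpha,\beta}}{gc}-1\Big)\log n+\frac12\log\log n&\to+\infty,\label{eq:c2}\\
\delta_cmI_r+\Big(\frac{I_{\alpha,\gamma}+(g-1)I_{\beta,\gamma}}{gc}-1\Big)\log n+\frac12\log\log n&\to+\infty.\label{eq:c3}
\end{align}
For $\theta=0$, delete the last term on the left of \eqref{eq:c1}, of \eqref{eq:c2} if $\alpha=\beta$, and of \eqref{eq:c3} if $\alpha=\gamma$. When recovery is possible, it is possible in polynomial time if $\delta_g,\delta_c$ are bounded away from zero, or $\alpha>\beta$, or $m=O(n)$, or $\theta=0$.
\end{corollary}

\begin{IEEEproof}
Here $N=(g-r+1)n/(gc)$ and $f_{ab}(s)=f_{ab}(1-s)$, so $s=1/2$ is optimal in \eqref{eq:ND}. This gives \eqref{eq:c2} and \eqref{eq:c3}. For $\theta>0$, put $x=NI_r\asymp np$. Then $\Lambda_0\to0$ means that $x+\frac12\log(1+x)-\log m\to\infty$. This expression has slope between $1$ and $3/2$ in $x$, and it is $O(1)$ at $x=\log m-\frac12\log(1+\log m)$. This gives \eqref{eq:c1}. The other claims follow from the definitions of $\sigma_0,\sigma_{ab}$ and from Theorem~\ref{thm:alg}.
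\end{IEEEproof}

The last result concerns the range excluded by \eqref{eq:easy}. A statistic has \emph{degree at most $L$} if it is a sum of functions, each depending on the graph and on at most $L$ entries of $Y$.

\begin{theorem}[Low-Degree Barrier]\label{thm:hard}
Let $\F=\{0,1\}$ and $0<\theta<1/2$, and let $K$ be a sufficiently large constant. Take $\cC=\F^K$, $Q_{ab}=1$, $n_k=n/K$, $m=n^4$ and $d_{ab}=n$, and choose $p$ so that $NI_r=2\log m$. Then $\Lambda\to0$. Let $\PP_0$ be the law of the data when $X=0$. There is a prior giving $\cM$ probability $1-o(1)$, with data law $\PP_1$, such that:
\begin{enumerate}
\item any estimator with vanishing worst-case error yields, with polynomial extra work, a test of $\PP_0$ against $\PP_1$ with vanishing error;
\item every statistic $F$ of degree $o(n/\log n)$ satisfies $|\E_1F-\E_0F|\le o(1)\sqrt{\mathrm{Var}_0F}$.
\end{enumerate}
\end{theorem}

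\section{Information-Theoretic Interpretation of Theorem~\ref{thm:main}}\label{sec:interp}
\subsection{The Leading Order}
In the hierarchical model with $m\to\infty$, let
\[
I^\star=\max\left\{\frac{gc}{g-r+1}\frac{\log m}{n},\ \frac{\log n}{\delta_gm}\Big(1-\frac{I_{\alpha,\beta}}{gc}\Big),\ \frac{\log n}{\delta_cm}\Big(1-\frac{I_{\alpha,\gamma}+(g-1)I_{\beta,\gamma}}{gc}\Big)\right\}.
\]
The error tends to zero if $I_r\ge(1+\epsilon)I^\star$ and, under (ND), to one if $I_r\le(1-\epsilon)I^\star$. With fixed $\delta_g,\delta_c$, the growth conditions of~\cite{AEMS} give $I^\star\to0$, and we recover their threshold $p^\star=I^\star/h_\theta$. If $m\asymp\log n$ or $\log m\asymp n$, then $I^\star$ can be of constant order, and the threshold is $(1-e^{-I^\star})/h_\theta$ instead.

\subsection{Behavior at the Threshold}
Suppose $m\to\infty$ and $p=p^\star$ exactly. If $\theta>0$, recovery is possible, because $I_r\ge ph_\theta$ and the second-order terms are positive. If $\theta=0$, the first term of $I^\star$ is the largest, and $\log^2m=O(n)$, then $\Lambda_0\asymp1$ and recovery is impossible under (ND).

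\subsection{Unequal Groups}
Suppose that cluster $x$ has $g_x$ groups and uses a $(g_x,r_x)$ MDS code. Any $g_x-r_x+1$ coordinates support a codeword. Hence $N$ is the least total size of $g_x-r_x+1$ groups of cluster $x$, minimized over $x$.

The maximization over $s$ now matters. If $Q$ has diagonal entries $\alpha$ and all other entries $\beta\ne\alpha$, then
\[
f_{ab}'(1/2)=\frac{n_a-n_b}{n}\Big(\beta-\alpha+\sqrt{\alpha\beta}\log\frac\alpha\beta\Big),
\]
which is nonzero for $n_a\ne n_b$. For binary symmetric noise, the condition for unequal clusters in~\cite[Theorem~2]{JL} corresponds to $s=1/2$. By Theorem~\ref{thm:main}, that condition is sufficient but in general not necessary.

\begin{remark}
Some hypothesis like \textup{(ND)} is needed for the converse, even to leading order. Take two equal groups, $\cC=\{0,1\}^2$ and $d_{12}=m$. Then only the words $01$ and $10$ occur. Applying Theorem~\ref{thm:main} to this smaller code replaces $N=n/2$ by $N=n$.
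\end{remark}

\section{The Achievability Proof}\label{sec:ach}
Assume $\Lambda\to0$. Then $nI_r\to\infty$, since otherwise $\Lambda_0\gtrsim1$ along a subsequence. We call ``$\theta>0$ or $p\le3/4$'' the \emph{main case}. The remaining case needs a simpler version of Phases~1 and~2 below, given in Appendix~\ref{app:dense}. By passing to subsequences, we may treat the two cases separately.

In the main case $I_r\asymp p$, and
\begin{align}
&np\to\infty,\qquad me^{-NI_r}\le\sqrt{1+np},\qquad \log m\le(1+o(1))NI_r\lesssim np,\label{eq:F1}\\
&np\gtrsim\log n\quad\text{if }mp>1,\label{eq:F2}\\
&d_{ab}\,p\gtrsim\log n\quad\text{if $a,b$ are twins}.\label{eq:F3}
\end{align}
Indeed, \eqref{eq:F1} follows from $\Lambda_0\to0$. For \eqref{eq:F2}, use \eqref{eq:F1} if $m\ge\sqrt n$, and $np>n/m$ otherwise. For \eqref{eq:F3}, note that twins have $D_{ab}=d_{ab}I_r$. In particular, the presence of twins forces $mp>1$.

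\subsection{The Structure of the Estimator}
For a permutation $\pi$ of $[K]$, let $\cC^\pi=\{(w_{\pi(1)},\dots,w_{\pi(K)}):w\in\cC\}$. Divide the items into sets $J_1,J_2$ by independent fair coins. By \eqref{eq:F3}, with probability $1-o(1)$ each set contains at least $d_{ab}/3$ items of $\Delta_{ab}$ for all twins $a,b$. We condition on such a division.

Phases 1--3 are run for each user $i$. Phases 1 and 2 use only the ratings of the users in $V=[n]\setminus\{i\}$ and the edges among them. If a step is undefined, its output is arbitrary.

\emph{Phase 1 (Coarse grouping).} For each $J\in\{J_1,J_2\}$, partition $V$ into $K$ blocks using the graph and the items in $J$. Lemmas~\ref{lem:ml} and~\ref{lem:fast} give two ways to do so.

\emph{Phase 2 (Decoding with erasures).} If $mp\le1$, erase every item. Otherwise, decode the items of $J_2$ with the blocks computed from $J_1$, and vice versa, as follows. Given blocks $B_1,\dots,B_K$, call item $t$ \emph{typical for} $w\in\F^K$ if
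\[
\Big|\,|\{j\in B_k:Y(j,t)=y\}|-|B_k|P_{w_k}(y)\Big|\le\xi np\qquad\text{for all }k\in[K],\ y\in\F.
\]
Here $\xi>0$ is a small constant, so at most one $w$ qualifies. Set $\wt w_t=w$ if there is such a $w$, and erase $t$ otherwise.

The blocks are numbered arbitrarily and $\cC$ need not be symmetric, so the code must be aligned with them. Call $\pi$ \emph{admissible} if $\big||B_k|-n_{\pi(k)}\big|\le n/\sqrt{\log n}$ for all $k$. Choose an admissible $\pi$ that maximizes the number of items with $\wt w_t\in\cC^\pi$, and erase the other items.

Match the blocks of the two partitions by largest overlap, and keep the first partition. Let $\wt Q_{kl}$ be the entry of $Q$ nearest to $\frac{n}{\log n}\mathbf 1_{B_k}^\top A\mathbf 1_{B_l}/(|B_k||B_l|)$. The blocks, $\wt Q$, and the unerased words $\wt w_t$ form the \emph{reference model} of user $i$.

\emph{Phase 3 (Exact grouping).} Let $B(i)$ be the block under which, according to the reference model, the edges of $i$ and its ratings of unerased items are most likely. After doing this for all users, put $i$ and $j$ in the same group if $|B(i)\cap B(j)|\ge\eta n/2$.

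\emph{Phase 4 (Exact ratings).} Let $B_1,\dots,B_K$ now be the groups just found. Consider all $\pi$ with $|B_k|=n_{\pi(k)}$ for every $k$, and all choices of a word of $\cC^\pi$ for each item. Output the matrix under which $Y$ is most likely. For each $\pi$, this maximization is done item by item.

\subsection{The Auxiliary Lemmas}
The first lemma is a form of the Bahadur--Rao estimate~\cite{BR}. Its proof is in Appendix~\ref{app:tilt}.

\begin{lemma}\label{lem:tilt}
Let $S$ be a sum of independent variables, each $O(1)$ in absolute value, and let $v=\mathrm{Var}\,S$. Let $s\in(0,1]$ be bounded away from zero, let $|x|=O(1)$, and put $M=\E e^{-sS}$. Then $\PP[S\le x]\lesssim M/\sqrt{1+v}$. If also $|\E[Se^{-sS}]|=O(M)$ and $v$ exceeds a sufficiently large constant, then $\PP[S\le x]\gtrsim M/\sqrt v$.
\end{lemma}

Let $\omega_\ell=\sum\min(P_x^{\otimes\ell},P_{x'}^{\otimes\ell})$ for $x\ne x'$. By symmetry of the noise, this is the overlap of the observation laws of any two strings at Hamming distance $\ell$. It is nonincreasing in $\ell$, and
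\begin{equation}\label{eq:omega}
\omega_\ell\asymp\frac{e^{-\ell I_r}}{\sqrt{1+\ell p}}\quad(\theta>0),\qquad \omega_\ell=e^{-\ell I_r}\quad(\theta=0).
\end{equation}
The second formula is immediate. For the first, the log-likelihood ratio $S$ satisfies $\PP[S\le0]\le\omega_\ell\le2\PP[S\le0]$. Apply Lemma~\ref{lem:tilt} with $s=1/2$ and $v\asymp\ell p$. For bounded $\ell p$, use instead the Cauchy--Schwarz bound $\omega_\ell\ge\frac12e^{-2\ell I_r}$.

We also use the Bhattacharyya bound: under a law $P$, a law $P'$ is at least as likely with probability at most $\sum\sqrt{PP'}$. For strings at distance $\ell$, this sum is $e^{-\ell I_r}$.

Call a partition of $V$ into $K$ blocks \emph{accurate} if its blocks can be numbered so that all but $O(n/\log n)$ users $j$ lie in $B_{z(j)}$. The exceptions are \emph{misplaced}. The analysis always uses this numbering. The next two lemmas concern the main case and are proved in Appendices~\ref{app:ml} and~\ref{app:fast}.

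\begin{lemma}\label{lem:ml}
Maximize the likelihood of the data available to Phase~1 over all labelings of $[n]$ with the prescribed group sizes and all choices of columns in $\cC$. The resulting partition of $V$ is accurate with very high probability.
\end{lemma}

\begin{lemma}\label{lem:fast}
If \eqref{eq:easy} holds with a suitable constant $\kappa>0$, then an accurate partition can be computed in polynomial time, with very high probability.
\end{lemma}

Let $d'_{ab}$ be the number of unerased items $t\in\Delta_{ab}$ with $\wt w_t=U_t$. Fix a small constant $c_0>0$, and call a reference model \emph{good} if:
\begin{itemize}
\item[(G1)] its partition is accurate and $\wt Q=Q$;
\item[(G2)] at most $O(1)$ unerased items have $\wt w_t\ne U_t$, and none do if $\theta=0$;
\item[(G3)] $d'_{ab}I_r\ge(1-n^{-c_0})d_{ab}I_r-O(1)$ for all $a\ne b$.
\end{itemize}

\begin{lemma}\label{lem:good}
Let Phase~1 be as in Lemma~\ref{lem:ml} or, under \eqref{eq:easy}, as in Lemma~\ref{lem:fast}. Outside the main case, use Appendix~\ref{app:dense}. Then all $n$ reference models are good with probability $1-o(1)$.
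\end{lemma}

The proof is in Appendices~\ref{app:good} and~\ref{app:dense}.

\subsection{The Achievability Proof of Theorems~\ref{thm:main} and~\ref{thm:alg}}
Each nonconstant summand of $f_{ab}(s)\log n+d_{ab}\varphi(s)$ is concave, with an interior maximizer that does not depend on $n$. The sum has a maximizer between the smallest and largest of these. So we may choose a maximizer $s_{ab}$ in \eqref{eq:ND} bounded away from $0$ and $1$.

\subsubsection{Success of Phase 3}
Fix a user $i$ in group $a$, a group $b\ne a$, and $s=s_{ab}$. Condition on a good reference model for $i$. It is independent of the edges and ratings of $i$. Let $S$ be the log-likelihood ratio of block $a$ against block $b$ computed in Phase~3.

Suppose $\theta>0$. Then $S$ is a sum of independent bounded terms, and $\E e^{-sS}$ is a product of the following factors. A correctly placed user of group $k$ contributes
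\begin{equation}\label{eq:factor}
1-\frac{\log n}{n}\left((1-s)Q_{ak}+sQ_{bk}-Q_{ak}^{1-s}Q_{bk}^s\right)+O\Big(\frac{\log^2n}{n^2}\Big).
\end{equation}
Each of the $O(n/\log n)$ misplaced users contributes $1+O(\log n/n)$. A correctly decoded item contributes $e^{-\varphi(s)}$ if it lies in $\Delta_{ab}$, and $1$ otherwise. Each of the $O(1)$ wrong items contributes $O(1)$. By (G3) and $0\le\varphi(s)\le I_r$,
\begin{equation}\label{eq:mgf}
\E e^{-sS}\lesssim e^{-f_{ab}(s)\log n-d'_{ab}\varphi(s)}\lesssim e^{-(1-n^{-c_0})D_{ab}}\lesssim e^{-D_{ab}}+n^{-2}.
\end{equation}
For the last step, consider separately $D_{ab}\le2\log n$ and $D_{ab}>2\log n$. Moreover, $\mathrm{Var}\,S\gtrsim\log n$. This comes from the ratings if $a,b$ are twins, by \eqref{eq:F3} and (G3), and from the edges otherwise. Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:user}
\PP[S\le0]\lesssim\Lambda_{ab}/n+n^{-2}.
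\end{equation}

Suppose $\theta=0$. By (G2), block $a$ has positive likelihood. Block $b$ has likelihood zero unless all $d'_{ab}$ distinguishing entries are unobserved, which has probability $e^{-d'_{ab}I_r}$. On that event $S$ equals its graph part, which is independent of the ratings. Bound the probability that the graph part is nonpositive by $1$ for twins, and by Lemma~\ref{lem:tilt} otherwise. The last two inequalities of \eqref{eq:mgf} then give \eqref{eq:user} again.

Sum \eqref{eq:user} over $i$ and $b$, and use Lemma~\ref{lem:good}. With probability $1-O(\Lambda)-o(1)$, every $B(i)$ differs from the group of $i$ by $O(n/\log n)$ users. Phase~3 then returns the true partition.

\subsubsection{Success of Phase 4}
We bound the failure probability of Phase~4 applied to the true partition, so no independence from Phase~3 is needed. Fix a permutation $\pi$ that preserves the group sizes, and let $T_\pi=\{t:U_t\notin\cC^\pi\}$. Distinct words of $\cC^\pi$ differ on at least $N$ users. By \eqref{eq:omega}, the probability that some $t\notin T_\pi$ has another word of $\cC^\pi$ at least as likely as $U_t$ is at most $m|\cC|\omega_N\lesssim\Lambda_0$.

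If $T_\pi\ne\varnothing$, the probability that some choice of words of $\cC^\pi$ on $T_\pi$ is jointly at least as likely as the true columns is at most $(|\cC|e^{-\eta nI_r})^{|T_\pi|}=o(1)$. Outside these events, taken over all $\pi$, the matrix $X$ is the unique maximizer. With Lemma~\ref{lem:ml} in Phase~1, this proves achievability in Theorem~\ref{thm:main}.

\subsubsection{Efficiency}
With Lemma~\ref{lem:fast} in Phase~1, every phase takes polynomial time, counting real arithmetic and singular value decompositions as usual. It remains to check the last sentence of Theorem~\ref{thm:alg} when $\theta>0$ and there are twins. The two conditions on $d_{ab}$ imply \eqref{eq:easy} by \eqref{eq:F1}. If $m\le n^{1+\kappa'}$, then \eqref{eq:F3} gives $d_{ab}/m\gtrsim n^{-\kappa'}/(np)$. By \eqref{eq:F2}, this exceeds $e^{-\kappa np}$ for small $\kappa'$. \hfill$\blacksquare$

\section{The Converse Proof}\label{sec:conv}
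By passing to subsequences, it suffices to treat each term of $\Lambda$ separately. We show that $P_e^\star$ is bounded away from zero if that term is, and that $P_e^\star\to1$ if that term diverges. In each case we bound the Bayes error for a prior on $\cM$.

\subsection{Failure Proof for the Items}
Take the matrix in (ND) and words $w,w'$ attaining $N$. Set each of the first $\lceil\eta m\rceil$ columns to $w$ or $w'$, independently and uniformly. The optimal estimator performs independent binary tests, each with error $\omega_N/2$. By \eqref{eq:omega}, it succeeds with probability at most $(1-\omega_N/2)^{\eta m}\le e^{-\Omega(\Lambda_0)}$.

\subsection{Failure Proof for Twin Groups}
Here and in the next subsection, suppose that $\Lambda_{ab}$ is bounded away from zero. Then $d_{ab}I_r\le D_{ab}\lesssim\log n$. Fix a matrix $U$ of the class with $|\Delta_{ab}|=d_{ab}$, and draw $z$ uniformly among labelings with the prescribed sizes. The rows of $U$ are distinct, so recovering $X$ is equivalent to recovering $z$.

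Let $a,b$ be twins and $\omega=\omega_{d_{ab}}$. By \eqref{eq:omega}, $n\omega\gtrsim\Lambda_{ab}$. The laws of a row of $Y$ in the two groups can be written as $\omega R_0+(1-\omega)R_a$ and $\omega R_0+(1-\omega)R_b$, with a common law $R_0$. Mark the users whose rows are drawn from $R_0$. Reveal the marks and the groups of all unmarked users.

Permuting the labels of marked users changes the law of neither the graph nor the ratings. Hence the success probability is at most
\[
\E\left[\binom{Z_a+Z_b}{Z_a}^{-1}\right]\le\E\left[\frac1{1+\min(Z_a,Z_b)}\right],
\]
where $Z_a,Z_b$ count the marked users of the two groups. These are independent binomial variables with means $\gtrsim\Lambda_{ab}$, and both claims follow.

\subsection{Failure Proof for Other Pairs of Groups}
Condition on $z$. For a user $i$ in group $a$ or $b$, let $S_i$ be the log-likelihood ratio of its true label against the other one, with all remaining labels kept true. We claim that for each fixed $x$,
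\begin{equation}\label{eq:two}
\PP[S_i\le x]\asymp\Lambda_{ab}/n,
\end{equation}
and that this remains true conditionally on the states of any three potential edges at $i$.

Let $\theta>0$ and $z(i)=a$. By the expansion \eqref{eq:factor}, which also holds after differentiation in $s$, the function $-\log\E e^{-sS_i}$ and its derivative are within $o(1)$ of those of $f_{ab}(s)\log n+d_{ab}\varphi(s)$. The latter derivative vanishes at $s_{ab}$. Also $\mathrm{Var}\,S_i\asymp\log n+d_{ab}p\asymp\log n$. Both parts of Lemma~\ref{lem:tilt} apply and give \eqref{eq:two}. For $z(i)=b$, use $1-s_{ab}$. For $\theta=0$, the variable $S_i$ is finite with probability $e^{-d_{ab}I_r}$, and we apply the same argument to its independent graph part. Conditioning on three edges removes three negligible factors and shifts $S_i$ by $O(1)$. This proves the claim.

Swapping a user $i$ of group $a$ with a user $j$ of group $b$ lowers the log-likelihood by $S_i+S_j+O(1)$, where the correction comes from the pair $\{i,j\}$. Fix a negative constant $x$ such that $S_i,S_j\le x$ forces the swap to increase the likelihood strictly. Let $Z_a,Z_b$ count the users of the two groups with $S_i\le x$. Their means $\lambda_a,\lambda_b$ are $\asymp\Lambda_{ab}$.

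For any set of at most four users, the events $\{S_i\le x\}$ are independent given the edges inside the set. There is no such edge with probability $1-o(1)$, and all the conditional probabilities have the same order by \eqref{eq:two}. So the joint probability is $1+o(1)$ times the product of the individual ones. The second moment inequality gives
\[
\PP[Z_aZ_b>0]\ge\frac{(\E[Z_aZ_b])^2}{\E[Z_a^2Z_b^2]}\ge(1-o(1))\frac{\lambda_a\lambda_b}{(1+\lambda_a)(1+\lambda_b)}.
\]
On this event, maximum likelihood over $z$ fails, and it is the optimal rule for our prior. Both claims follow, which completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}
Exact matrix completion with a similarity graph is governed by one quantity, $\Lambda$, and the criterion $\Lambda\to0$ is attained in polynomial time under \eqref{eq:easy}. Three questions remain. We have not located the computational boundary between Theorems~\ref{thm:alg} and~\ref{thm:hard}. We have assumed that the model parameters are known. Finally, the number of groups is fixed, and the results of~\cite{Even} suggest further computational barriers when it grows.

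\appendices
\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}
Let $\wt\PP$ have density $e^{-sS}/M$ with respect to $\PP$. The summands stay independent, and the law of each changes by a factor bounded above and below. So $S$ has variance $\asymp v$ under $\wt\PP$. We have
\[
\PP[S\le x]=M\,\wt\E\big[e^{sS}\mathbf 1\{S\le x\}\big].
\]
By the Berry--Esseen theorem, the distribution function of $S$ under $\wt\PP$ is within $O(v^{-1/2})$ of the Gaussian one with the same mean and variance. Hence each unit interval has $\wt\PP$-probability $O((1+v)^{-1/2})$. Summing over the intervals $(x-j-1,x-j]$ for $j\ge0$ gives the upper bound.

Under the extra hypothesis, $|\wt\E S|=O(1)$. Take a large constant $L$, and let $v$ be large compared with $L^2$. Then $[x-L,x]$ has $\wt\PP$-probability at least $(\Omega(L)-O(1))/\sqrt v\gtrsim1/\sqrt v$. Since $e^{sS}\gtrsim1$ on this interval, the lower bound follows. \hfill$\blacksquare$

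\section{Proof of Lemma~\ref{lem:ml}}\label{app:ml}
Fix a candidate labeling $z'$. We first sum the Bhattacharyya bound over all candidate columns. For $t\in J$ and $w\in\cC$, let $e_t(w)$ count the users $j\in V$ with $w_{z'(j)}\ne X(j,t)$, and put $e_t=\min_we_t(w)$. We claim that
\begin{equation}\label{eq:col}
e^{I_re_t/2}\sum_{w\in\cC}e^{-I_re_t(w)}\le1+O(e^{-NI_r}).
\end{equation}
If $e_t\ge N/4$, the left side is at most $|\cC|e^{-NI_r/8}\le1$. Otherwise, note that distinct words differ on at least $N-1$ users of $V$. So all words except one minimizer have $e_t(w)\ge N-1-e_t$, and the left side is at most
\[
e^{-I_re_t/2}+|\cC|e^{-I_r(N-1-3e_t/2)}.
\]
This is convex in $e_t$. It is $1+O(e^{-NI_r})$ at $0$ and $o(1)$ at $N/4$, which proves \eqref{eq:col}.

Let $e^{-G(z')}$ be the Bhattacharyya coefficient of the graph laws on $V$ under $z$ and $z'$. By \eqref{eq:col} and \eqref{eq:F1}, the probability that $z'$ is selected is at most
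\[
\exp\big(-E(z')+O(\sqrt n)\big),\qquad E(z')=G(z')+\frac{I_r}{2}\sum_{t\in J}e_t.
\]

Let $\ell$ be the number of users misplaced by $z'$ under the best numbering of its blocks. We show that $E(z')\gtrsim\ell\log n$. Let $\nu_{bk}$ count the users of group $b$ in block $k$, let $a(k)$ be a most frequent group in block $k$, and put $\ell'=\max_k\max_{b\ne a(k)}\nu_{bk}$. If $a(\cdot)$ is a bijection, then $\ell\le K^2\ell'$. If it is not, some group is outside its range, so $\eta n-1\le K\ell'$. In both cases $\ell\lesssim\ell'$.

Some block $k$ contains at least $\ell'$ users from each of two groups $a\ne b$. If they are twins, then $e_t\ge\ell'$ for every $t\in\Delta_{ab}\cap J$, and \eqref{eq:F3} gives $E(z')\gtrsim\ell'\log n$. Otherwise, choose a group $a'$ with $Q_{aa'}\ne Q_{ba'}$, and a block $k'$ containing $\Omega(n)$ of its users. The labeling $z'$ assigns a single edge probability to all pairs between blocks $k$ and $k'$. It is therefore wrong on $\Omega(\ell'n)$ pairs, each of which contributes $\Omega(\log n/n)$ to $G(z')$. Again $E(z')\gtrsim\ell'\log n$.

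There are at most $K^n$ labelings. For a large constant $C$, one with $\ell>Cn/\log n$ is thus selected with probability at most $e^{-n}$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:fast}}\label{app:fast}
\subsection{Three Tools}
\emph{Counting.} A sum $Z$ of independent indicators with mean at most $\mu$ satisfies $\PP[Z\ge x]\le(e\mu/x)^x$. We use two consequences:
\begin{align}
&Z\le\lambda\mu+O(1)\text{ with very high probability}, &&\text{if }\lambda\ge n^{\Omega(1)},\label{eq:count}\\
&\PP[Z\ge x]\le e^{-\omega(np)}, &&\text{if }\mu=O(np/\log n)\text{ and }x\gtrsim np.\label{eq:rare}
\end{align}
When $mp>1$, we have $me^{-\omega(np)}\le n^{-3}$ by \eqref{eq:F1} and \eqref{eq:F2}.

\emph{Spectral approximation.} Let $E$ be an $l\times l'$ matrix of independent centered entries, or a symmetric matrix of this kind, with entries bounded by $1$ and variances at most $v$. By~\cite[Corollary~3.12 and Remark~3.13]{BvH}, with very high probability
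\begin{equation}\label{eq:norm}
\|E\|^2\lesssim(l+l')v+\log(l+l')+\log n.
\end{equation}
If $\wh Z$ is a best rank-$K$ approximation of $Z$, and $Z_0$ has rank at most $K$, then
\begin{equation}\label{eq:svd}
\|\wh Z-Z_0\|_F^2\le2K\|\wh Z-Z_0\|^2\le8K\|Z-Z_0\|^2.
\end{equation}

\emph{Splitting.} Say that $B\subseteq V$ \emph{represents} a nonempty set $G$ of groups if it differs from their union by $O(n/\log n)$ users. Suppose that we have points $(r_j)_{j\in B}$ such that, for some unknown centers $\mu_1,\dots,\mu_K$,
\begin{equation}\label{eq:split}
\sum_{j\in B}\|r_j-\mu_{z(j)}\|^2=O(n/\log n).
\end{equation}
Fix a small constant $\rho>0$. Call a point \emph{dense} if at least $\eta n/2$ points lie within distance $\rho$ of it. Link dense points at distance at most $\rho$. Split $B$ into the connected components, adding the other points to the first component. We claim that the parts represent the classes of a partition of $G$, and that groups whose centers are more than $4K\rho$ apart lie in different classes.

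Call $j$ \emph{regular} if $z(j)\in G$ and $\|r_j-\mu_{z(j)}\|\le\rho/2$. All but $O(n/\log n)$ points are regular. The regular points of one group are dense and pairwise linked. Every dense point is linked to a regular one, so it is within $3\rho/2$ of a center. This gives the first claim. A path of links gives a sequence of centers with steps of at most $4\rho$. Removing repetitions leaves fewer than $K$ steps, which gives the second claim. Below, $\rho$ is chosen small compared with all the constant separations that occur.

\subsection{Splitting by the Graph}
Restrict $A$ to $V$, and let $A_0(j,j')=Q_{z(j)z(j')}\log n/n$. By \eqref{eq:norm},
\begin{equation}\label{eq:graph}
\|A-A_0\|^2\lesssim\log n.
\end{equation}
Let $r_j$ be row $j$ of $\frac{\sqrt n}{\log n}\wh A$, and take the correspondingly scaled rows of $A_0$ as centers. Then \eqref{eq:svd} gives \eqref{eq:split}. Groups that are not twins have centers at distance $\Omega(1)$. After splitting $V$, each block therefore represents a single group or a set of mutual twins. If there are no twins, we are done. Otherwise, \eqref{eq:F2} and \eqref{eq:F3} are available.

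\subsection{Independent Copies of the Ratings}
For $0<\varepsilon\le1$, let $W_x^\varepsilon$ be the law on $\F$ that outputs $x$ with probability $\varepsilon$ and a uniform symbol otherwise. An observed entry with true value $x$ has law $W_x^\zeta$, where $\zeta=1-q\theta/(q-1)$. Let $R_x=(W_x^\varepsilon)^{\otimes2K}$, let $\bar R$ be the average of the $R_x$, and put
\[
\Gamma_y=\bar R+(R_y-\bar R)/\zeta.
\]
If $\theta=0$, take $\varepsilon=1$. Otherwise, take a constant $\varepsilon>0$ so small that every $\Gamma_y$ is nonnegative. Each $\Gamma_y$ is then a probability law, and $\sum_yW_x^\zeta(y)\Gamma_y=R_x$.

Define $p'\asymp p$ by $1-(1-p')^{2K}=p$. For each observed entry $y$, draw $2K$ symbols from $\Gamma_y$. Reveal them according to $2K$ independent Bernoulli$(p')$ variables conditioned not to be all zero. For an unobserved entry, reveal nothing. Given $X$, this produces $2K$ independent observation matrices, each with sampling probability $p'$ and noise law $W^\varepsilon$.

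\subsection{Splitting by the Ratings}
While there are fewer than $K$ blocks, perform the following round with two fresh copies.

For a block $B$, call $t\in J$ \emph{contested} if, in the first copy, at least two symbols each occur more than
\[
p'\big(|B|(1-\varepsilon)/q+\varepsilon\eta n/2\big)
\]
times among the entries of $B$ in column $t$. Let $\wh T(B)$ be the set of contested items. Let $T(B)$ be the set of items in $J$ on which the groups represented by $B$ are not unanimous.

The mean count of a symbol $x$ is $p'(|B|(1-\varepsilon)/q+\varepsilon\nu)$, where $\nu$ users of $B$ have true rating $x$. If a represented group has rating $x$, then $\nu\ge3\eta n/4$. Otherwise, $\nu=O(n/\log n)$. By Bernstein's inequality, each item is misjudged with probability at most $e^{-c_1np}$, for a constant $c_1>0$. These events are independent across items.

Set $\kappa=c_1/4$, and let $d$ be the smallest $d_{ab}$ over twins. By \eqref{eq:F3}, $d\to\infty$. If $\theta>0$, then \eqref{eq:count} and \eqref{eq:easy} bound the number of misjudged items by $me^{-c_1np/2}+O(1)=o(d)$. If $\theta=0$, then \eqref{eq:rare} shows that no item outside $T(B)$ is contested, and \eqref{eq:count} applies within $T(B)$. In either case, with very high probability,
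\[
|\wh T(B)\,\triangle\,T(B)|=o\big(d+|T(B)|\big)\qquad\text{for every block }B.
\]

A block representing one group has $T(B)=\varnothing$, while any other block has $|T(B)|\ge d/3$. Choose a block $B$ with the most contested items, and write $\wh T=\wh T(B)$. Then $B$ represents at least two groups, and $|\wh T|p\gtrsim\log n$. Moreover, two of its groups disagree on at least $|\wh T|/K^2$ items of $\wh T$.

Let $Z(j,(t,y))$, for $j\in B$, $t\in\wh T$ and $y\in\F$, indicate that entry $(j,t)$ of the second copy equals $y$. Given $B$ and $\wh T$, the matrix $\E Z$ has rank at most $K$. Apply \eqref{eq:norm} to each of the $q$ symbols separately. Since $\log(n+m)\lesssim np$, we obtain $\|Z-\E Z\|^2\lesssim(n+|\wh T|)p$.

Let $r_j$ be row $j$ of $\wh Z/(p'|\wh T|^{1/2})$, and take the correspondingly scaled rows of $\E Z$ as centers. By \eqref{eq:svd}, the sum in \eqref{eq:split} is
\[
O\Big(\frac{n}{|\wh T|p}+\frac1p\Big)=O\Big(\frac n{\log n}\Big).
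\]
Two represented groups have centers at squared distance at least $2\varepsilon^2/K^2$. So splitting $B$ increases the number of blocks. After at most $K-1$ rounds, the partition is accurate. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:good}: The Main Case}\label{app:good}
By a union bound, it suffices to show that one reference model is good with very high probability. Both of its partitions are accurate with very high probability. By \eqref{eq:graph}, every accurate partition satisfies
\[
\mathbf 1_{B_k}^\top A\mathbf 1_{B_l}=(Q_{kl}+o(1))|B_k||B_l|\frac{\log n}n+O(n\sqrt{\log n}).
\]
This gives (G1). If $mp\le1$, then (G2) and (G3) are trivial, since $d_{ab}I_r=O(1)$. So assume $mp>1$. Condition on the accurate partition computed from $J_1$. The columns of $Y$ in $J_2$ remain independent, with their original laws. The other half is treated in the same way.

\emph{Missed items.} Call $t$ \emph{missed} if it is not typical for $U_t$. Each count in the definition of typicality has mean within $O(np/\log n)$ of its target. By Bernstein's inequality and \eqref{eq:F2}, an item is missed with probability $e^{-\Omega(np)}\le n^{-2c_0}$. By \eqref{eq:count}, each fixed set $T\subseteq J_2$ contains, with very high probability, at most
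\begin{equation}\label{eq:missed}
n^{-c_0}|T|+O(1)
\end{equation}
missed items.

\emph{Confused items.} Call $t$ \emph{confused} if it is typical for some $w\ne U_t$ such that $w,U_t\in\cC^\pi$ for an admissible $\pi$. The blocks on which such words differ have total size at least $N-o(n)$. For $\theta>0$, fix such a $w$ and put
\[
S=\sum_k\sum_{j\in B_k}\log\frac{P_{w_k}(Y(j,t))}{P_{U(k,t)}(Y(j,t))}.
\]
A correctly placed user contributes a factor $1$ to $\E e^S$, and a misplaced user contributes $1+O(p)$. Hence $\E e^S\le e^{o(np)}$. By Jensen's inequality, $\mathrm{KL}(P_x\|P_{x'})\ge2I_r$ for $x\ne x'$. So typicality for $w$ implies
\[
S\ge2(N-o(n))I_r-O(\xi np).
\]
For small $\xi$, Markov's inequality bounds the probability of this by $e^{-3NI_r/2}$. By \eqref{eq:F1} and \eqref{eq:F2}, the expected number of confused items is at most $e^{-NI_r/4}\le n^{-\Omega(1)}$. By \eqref{eq:count}, there are $O(1)$ of them with very high probability.

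For $\theta=0$, typicality for any $w\ne U_t$ requires $\Omega(np)$ observed entries of misplaced users. By \eqref{eq:rare}, with very high probability this happens for no item.

\emph{Aligning the code.} Let $T_\pi=\{t\in J_2:U_t\notin\cC^\pi\}$. Apply \eqref{eq:missed} to all the sets $T_\pi$ and $\Delta_{ab}\cap J_2$. The identity is admissible, so consider its score in Phase~2 minus that of the chosen $\pi$. An item of $T_\pi$ contributes $1$ unless it is missed, in which case it contributes at least $-1$. An item outside $T_\pi$ contributes negatively only if it is confused. Therefore
\[
0\ge|T_\pi|-2n^{-c_0}|T_\pi|-O(1),
\]
and $|T_\pi|=O(1)$. An unerased wrong item is confused or lies in $T_\pi$, which gives (G2). An item outside $T_\pi$ that is not missed is unerased and correct, so \eqref{eq:missed} gives (G3). \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:good}: The Case $\theta=0$, $p>3/4$}\label{app:dense}
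Here the items are not divided into halves. First split $V$ by the graph, as in Appendix~\ref{app:fast}. Say that two users \emph{conflict} if they have different observed ratings of some item. Users of one group never conflict. For twins $a,b$, the condition $\Lambda_{ab}\to0$ gives $(1-p)^{d_{ab}}\le1/n$. So a user of $a$ and a user of $b$ fail to conflict with probability at most
\[
(1-p^2)^{d_{ab}}\le(1-p)^{d_{ab}/2}\le n^{-1/2}.
\]
With probability $1-o(1)$, there are at most $n^{7/4}$ such pairs among all $n$ users.

In each block $B$, take the points $r_j=n^{-1/2}(\mathbf 1\{j,j'\text{ conflict}\})_{j'\in B}$ and the centers $\mu_a=n^{-1/2}(\mathbf 1\{z(j')\ne a\})_{j'\in B}$. Then \eqref{eq:split} holds, and the represented groups have centers at distance at least $\sqrt\eta$. Splitting every block gives an accurate partition. Defining $\wt Q$ as before gives (G1).

Let coordinate $k$ of $\wt w_t$ be a symbol observed at least $\eta n/2$ times in column $t$ within block $k$. Erase $t$ if some block has no such symbol. Wrong symbols occur only $O(n/\log n)$ times, so (G2) holds. An item is erased only if some true group has fewer than $2\eta n/3$ observed entries in its column. That event has probability $e^{-\Omega(n)}$. By Markov's inequality, with probability $1-o(1)$ it occurs for at most a fraction $1/n$ of each $\Delta_{ab}$, which gives (G3).

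Neither of the two events of probability $1-o(1)$ depends on the omitted user, so the conclusion holds for all reference models at once. All steps take polynomial time. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:hard}}
We have $\Lambda_0\le1/m$ and $\Lambda_{ab}\le nm^{-2K}$, so $\Lambda\to0$. Draw $z$ uniformly among labelings with equal group sizes. Independently, let each column of $U$ equal each of the $K$ unit vectors with probability $n/m$, and zero otherwise. Each $|\Delta_{ab}|$ is binomial with mean $2n$, so $X\in\cM$ with probability $1-o(1)$.

For the first claim, decide in favor of $\PP_1$ if the estimate lies in $\cM$ and is at least as likely as the zero matrix. Every member of $\cM$ has at least $n$ nonzero columns, each with at least $N$ ones. So the Bhattacharyya bound shows that the test succeeds under $\PP_1$ with probability $1-o(1)$. Under $\PP_0$, the same bound shows that it errs with probability at most
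\[
K^n\sum_{l\ge n}\big(m\,2^Ke^{-NI_r}\big)^l=o(1).
\]

For the second claim, the graph is independent of $Y$ and has the same law under both hypotheses. So we may average $F$ over the graph. Put $\phi=P_1/P_0-1$, a function of one entry. Under $P_0$ it has mean zero and variance
\[
\chi=\frac{p(1-2\theta)^2}{\theta(1-\theta)}\le C_\theta I_r,
\]
where $C_\theta$ depends only on $\theta$. The likelihood ratio of $\PP_1$ to $\PP_0$ is $\E_X\prod_{X(i,t)=1}(1+\phi(Y(i,t)))$. Its orthogonal projection $R$ onto statistics of degree at most $L$ keeps the products of at most $L$ factors $\phi$. Hence
\[
\E_0R^2=\E\sum_{l\le L}\binom Hl\chi^l,
\]
where $H$ counts the common ones of two independent draws of $X$.

By the hypergeometric tail bound, with probability $1-e^{-\Omega(n)}$ every group of the first draw meets every group of the second in at most $2n/K^2$ users. For large $K$, we have $2\chi n/K^2\le4C_\theta(\log m)/K\le\frac14\log m$. A column is nonzero in both draws with probability $(Kn/m)^2$. So, conditionally on such labelings,
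\[
\E(1+\chi)^H\le\big(1+(Kn/m)^2m^{1/4}\big)^m\le e^{K^2/n}.
\]
The other labelings contribute at most $e^{-\Omega(n)}(1+nm)^L=o(1)$ when $L=o(n/\log n)$. Thus $\E_0(R-1)^2=o(1)$. Since $\E_1F-\E_0F=\E_0[(R-1)(F-\E_0F)]$, the Cauchy--Schwarz inequality completes the proof. \hfill$\blacksquare$

\end{document}
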